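\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\CS}{\sem{C}_S}
\newcommand{\CL}{\sem{C}_L}
\newcommand{\Sep}{\mathbf{Sep}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\upd}{\Rrightarrow}
\newcommand{\past}{{\downarrow}}
\newcommand{\sprod}{\mathop{\circledast}}
\newcommand{\kskip}{\mathtt{skip}}
\newcommand{\res}[2]{\mathtt{resource}\ #1\ \mathtt{do}\ #2}
\newcommand{\with}[2]{\mathtt{with}\ #1\ \mathtt{do}\ #2}
\newcommand{\ifthen}[2]{\mathtt{if}\ #1\ \mathtt{then}\ #2}
\newcommand{\kelse}{\ \mathtt{else}\ }
\newcommand{\join}{\mathsf{join}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\rel}{\mathsf{V}}
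\newcommand{\tr}[3]{\{#1\}\,#2\,\{#3\}}
\newcommand{\head}[1]{\subsubsection*{#1}}

\title[The converse of asynchronous soundness]{The Converse of the Asynchronous Soundness Theorem for Concurrent Separation Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The asynchronous soundness theorem of Melli\`es and Stefanesco turns a proof of concurrent separation logic (CSL) into a graph of separated states. This graph is a 1-fibration over the stateful semantics of the program and a 2-fibration over its stateless semantics. We extend the theorem to recursive, higher-order and stored procedures, and we prove its converse for closed programs: in CSL with ghost state and allocator invariants, every such graph yields a proof. We then ask whether a correct program has a proof as soon as it is safe and free of data races. The answer is no, already for two threads and two locks, whatever the permissions and the ghost state. For a fixed network of locks and of sequential threads without dynamic memory, the answer is yes exactly when the network has no cycle.
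\end{abstract}

\maketitle

\section{Introduction}

A proof in concurrent separation logic \cite{OH,Bro} can be read as a delivery plan. Each memory cell is owned, possibly in shares, by threads and locks. Ownership changes hands when threads fork, join or use a lock. The plan must bring each cell to each thread in time for its next access, whatever the scheduler does.

Melli\`es and Stefanesco made this picture precise \cite{MS17,MS18,MS20}. From a proof $\pi$ about a program $C$ they build morphisms of asynchronous graphs
\[
\sem{\pi}_{Sep}\longrightarrow \CS\longrightarrow \CL .
\]
The first graph records who owns what, the second forgets ownership, and the third forgets the memory too. Their \emph{asynchronous soundness theorem} says that the first map is a 1-fibration on the moves of the program and that the composite is a 2-fibration. Thus the plan can follow every step, and every permutation of concurrent steps. It follows that $C$ is safe and race-free. In this paper we determine how far these two implications can be reversed.

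\head{From fibrations back to proofs}
Call \emph{strategy} any graph of separated states with the two fibration properties. A strategy comes with no assertions or invariants, and its choices in different threads may be correlated. We show that a proof can nevertheless be extracted from it.

The extraction goes through a combinatorial object, which we call a \emph{custody}. It specifies the set of cells that a thread or a lock holds, as a function of its causal past. Say that a triple is \emph{valid} when the program is safe, race-free and partially correct.

\begin{theorem}[Asynchronous soundness and completeness]\label{thm:main}
Let $C$ be a command, possibly with higher-order procedures, and let $P,Q$ be sets of memories. The following are equivalent.
\begin{enumerate}
\item The triple $\tr PCQ$ is provable.
\item There is a strategy for $C$ from $P$, and every terminating execution from $P$ ends in $Q$.
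\item The triple is valid, and there is a custody for $C$ from $P$.
\end{enumerate}
Any permission model may be used in \textup{(1)} and \textup{(2)}. When the conditions hold, there is a proof whose permissions are dyadic fractions.
\end{theorem}

The implication $(1)\Rightarrow(2)$ is the theorem of \cite{MS20}, presented operationally and extended to a larger language and logic. A higher-order version was posed there as a challenge. The equivalence of (1) and (3) reads:
\[
\boxed{\ \text{provability}\ =\ \text{validity}\ +\ \text{custody}\ }
\]

\head{Cycles obstruct ownership transfer}
One would like to delete the last term of this equation. That is impossible. Suppose a thread writes $x$, then announces the fact through a lock $r$, and later announces it again through a lock $s$. A second thread writes $x$ after seeing either announcement. There is no race. Yet $x$ must be left in $r$, in case the first announcement is used, and it is then unavailable for $s$.

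The two threads and the two locks form a cycle. An \emph{architecture} is a bipartite graph saying which thread may use which lock; its programs consist of sequential threads without dynamic memory (\S\ref{sec:arch}). For these programs, cycles are the only obstruction.

\begin{theorem}\label{thm:arch}
Every valid triple about a program on a given architecture is provable if and only if the architecture is a forest.
\end{theorem}

\head{What the logic lacks}
Two further equivalences, for arbitrary programs, locate the gap between validity and provability. The gap closes if the execution is known in advance. It also closes if ownership may wait in a place that every thread can reach without synchronizing.

\begin{theorem}\label{thm:gap}
\textup{(a)} A safe program is race-free if and only if each of its executions, taken alone, lifts to a path of separated states.

\textup{(b)} A triple is valid if and only if it is provable with one shared invariant, which is opened only between steps.
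\end{theorem}

Part (b) adapts a known technique, the one behind the recent completeness theorem for Iris \cite{Hos}. Theorems \ref{thm:main} and \ref{thm:arch} are the main contributions. They concern the logic without shared invariants, where that technique is unavailable.

\head{Scope}
Assertions are arbitrary sets of logical states, so completeness is meant in the extensional sense. We add two things to the logic of \cite{MS20}. The first is ghost state, some form of which has been known to be necessary since Owicki and Gries \cite{OG}. The second is an invariant for each unallocated location, which matters only for programs that allocate or dispose.

Soundness holds for open judgments too (Remark~\ref{rem:open}), but we prove the converse only for closed programs. Procedures are first-class and locks are not. Our graphs are defined by an operational semantics, with one logical state per thread. We do not rebuild them as cobordisms, and no proof below relies on \cite{MS20}.

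\head{Synopsis}
The machine is described in \S\ref{sec:machine}, and strategies and proofs in \S\ref{sec:logic}. Theorem~\ref{thm:main} is proved in \S\ref{sec:sound} and \S\ref{sec:complete}, Theorem~\ref{thm:arch} in \S\ref{sec:arch}, and Theorem~\ref{thm:gap} in \S\ref{sec:gap}. Earlier work is reviewed in \S\ref{sec:related}, and open questions appear in \S\ref{sec:conclusion}.

\section{The stateful and stateless machine models}\label{sec:machine}

\subsection{Actions and commands}
We fix a set of variables, a set of values, and an infinite set of values called locations. A \emph{cell} is a variable or a location. A \emph{memory} is a finite partial function from cells to values.

An \emph{action} is a triple of memories $a=(\rho,\omega,\omega')$: it reads $\rho$ and replaces $\omega$ by $\omega'$. The domain of $\rho$ is disjoint from the other two. The domain of $\omega'$ equals that of $\omega$, or has one more location, which $a$ \emph{allocates}, or has one location less, which $a$ \emph{disposes} of. We use the following terms.
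\begin{itemize}
\item The \emph{footprint} of $a$ is $\dom\rho\cup\dom\omega$, and $a$ \emph{matches} $\mu$ if $\rho\cup\omega\subseteq\mu$.
\item It \emph{writes} the cells of $\dom\omega\cup\dom\omega'$. It \emph{accesses} these and the cells of $\dom\rho$.
\item Two actions \emph{conflict} if one writes a cell that the other accesses.
\end{itemize}
Commands are the finite terms
\[
C::=\kskip\mid m\mid C;C\mid C\parallel C\mid \res rC\mid \with rC .
\]
Each \emph{instruction} $m$ has a set of actions and, for each of them, a command $m/a$ with which it continues. We assume:
\begin{itemize}
\item[(I1)] Two actions of $m$ that match a common memory have the same $\rho$ and the same $\omega$.
\item[(I2)] If an action of $m$ allocates, then for each location $\ell$ outside its footprint, $m$ has an action with the same $\rho$ and $\omega$ that allocates $\ell$.
\end{itemize}

Assignments, loads, stores, $\mathtt{malloc}$ and $\mathtt{dispose}$ are instructions that continue with $\kskip$; an assigned variable must be present in the memory. A conditional is an instruction that reads its guard and continues with a branch. A loop $W=\mathtt{while}\ B\ \mathtt{do}\ C$ reads $B$ and continues with $C;W$ or $\kskip$. This gives the language of \cite{MS20}.

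For any family of commands $\mathrm{body}(v)$ indexed by values, we may add an instruction $\mathtt{call}\ E$, which evaluates $E$ to $v$ and continues with $\mathrm{body}(v)$. When values encode closures paired with arguments, this provides recursive, higher-order and stored procedures.

\subsection{Transitions}
A \emph{thread} is a finite stack $\kappa$, with its top on the left. Its items are commands and the markers $\join_0$, $\join_1$, $\fin(r)$ and $\rel(r)$. The empty stack is $\varepsilon$. We write $\kappa|r$ for the longest suffix of $\kappa$ that starts with $\fin(r)$, if there is one. Thus $r$ refers to its innermost active declaration.

An \emph{agent} is a thread, an available lock $\langle\fin(r)\cdot\kappa\rangle$, or an unallocated location. A \emph{transition} replaces its input agents by its output agents, according to one of the following schemas:
\begin{align*}
\kskip\cdot\kappa&\ \to\ \kappa\\
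(C;C')\cdot\kappa&\ \to\ C\cdot C'\cdot\kappa\\
(C_0\parallel C_1)\cdot\kappa&\ \to\ C_0\cdot\join_0\cdot\kappa,\ \ C_1\cdot\join_1\cdot\kappa\\
\join_0\cdot\kappa,\ \ \join_1\cdot\kappa&\ \to\ \kappa\\
(\res rC)\cdot\kappa&\ \to\ C\cdot\fin(r)\cdot\kappa,\ \ \langle\fin(r)\cdot\kappa\rangle\\
\fin(r)\cdot\kappa,\ \ \langle\fin(r)\cdot\kappa\rangle&\ \to\ \kappa\\
(\with rC)\cdot\kappa,\ \ \langle\kappa|r\rangle&\ \to\ C\cdot\rel(r)\cdot\kappa\\
\rel(r)\cdot\kappa&\ \to\ \kappa,\ \ \langle\kappa|r\rangle\\
m\cdot\kappa&\ \xrightarrow{a}\ (m/a)\cdot\kappa .
\end{align*}
In the last schema $a$ is an action of $m$, and $m\cdot\kappa$ is called the \emph{actor}. A location allocated by $a$ is an additional input, and a location disposed of is an additional output. The other transitions have the empty action and no actor.

A \emph{state} $(M,\mu)$ is a multiset of agents and a memory, such that the locations in $M$ are those outside $\dom\mu$, once each. A transition is \emph{enabled} if $M$ contains its inputs and its action matches $\mu$. A state is \emph{faulty} if it contains a thread $m\cdot\kappa$ with no matching action, or a thread $(\with rC)\cdot\kappa$ with $\kappa|r$ undefined. It is \emph{terminal} if it has no lock and its only thread is $\varepsilon$.

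Fix a command $C$ and a set $P$ of memories. For $\mu\in P$, the \emph{initial state} $s_\mu$ has memory $\mu$, no lock, and the single thread $C$. An \emph{execution} is a finite sequence of transitions fired from an initial state.

\begin{lemma}\label{lem:shape}
No agent occurs twice in a reachable state. A reachable state that contains $\varepsilon$ is terminal.
\end{lemma}
\begin{proof}
The \emph{address} of a thread is the word formed by the indices of its $\join$ markers, from bottom to top. Each schema preserves the conjunction of the following properties, which imply the lemma.
\begin{itemize}
\item The addresses are distinct. They are the leaves of a finite tree in which every inner node has two children.
\item Two threads coincide below the markers at which their addresses diverge.
\item Each lock present is named by a suffix of a thread.
\item For each suffix $k=\fin(r)\cdot\kappa$ of a thread, the number of copies of $\langle k\rangle$, plus the number of distinct suffixes $\rel(r)\cdot\kappa'$ of threads with $\kappa'|r=k$, is one.\qedhere
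\end{itemize}
\end{proof}

\subsection{The two asynchronous graphs}
An \emph{asynchronous graph} is a graph with a symmetric set of \emph{tiles}, which are pairs of paths of length two with the same endpoints. Morphisms preserve tiles. A morphism is a \emph{1-fibration} if every edge leaving the image of a node lifts to an edge leaving that node. It is a \emph{2-fibration} if every tile on the image of a path of length two lifts to a tile on that path.

The \emph{stateless} graph $\CL$ has multisets of agents as nodes and transitions as edges, with no regard to memory. Two transitions $e,f$ are \emph{concurrent} at a node that contains the sum of their inputs, and the paths $e\cdot f$ and $f\cdot e$ then form a tile. There is also an error node, with an edge from every other node.

The \emph{stateful} graph $\CS$ consists of the reachable states and the enabled transitions, together with an error node that receives an edge from every faulty state. Its tiles are the pairs $e\cdot f$, $f\cdot e$ where $e,f$ are concurrent and do not conflict.

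The program is \emph{safe} if no reachable state is faulty. It is \emph{race-free} if $\CS\to\CL$ is a 2-fibration. Since actions that do not conflict commute, this says that two consecutive concurrent steps of an execution never conflict. The triple $\tr PCQ$ is \emph{valid} if the program is safe and race-free, and every reachable terminal state has its memory in $Q$.

\subsection{Events and conditions}
We name steps and agents by their histories, as in the unfolding of a Petri net \cite{NPW}. In an execution from $s_\mu$, an initial agent $x$ is named $(\mu,x)$. A step is named $e=(B,\tau)$, where $\tau$ is its transition and $B$ is the set of names of its inputs. Each output $y$ of this step is named $(e,y)$.

Names of steps are \emph{events}, and names of agents are \emph{conditions}. The \emph{cut} of an execution is the set of conditions present at its end. The \emph{causal order} is generated by placing each event above its inputs and below its outputs. We write $\past z$ for the finite set of events below or equal to $z$.

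\begin{lemma}[Reordering]\label{lem:reorder}
Suppose the program is race-free. Take a downward closed set of events of an execution, and list it in any order compatible with causality. The list is an execution from the same initial state. Any two such lists are related by a sequence of tiles, and have the same final state and cut.
\end{lemma}
\begin{proof}
Consecutive events that are causally unrelated are concurrent. They can therefore be swapped along a tile, and this changes no name. Any two linear extensions of a finite order are related by such swaps, and a downward closed subset can be listed first.
\end{proof}

For race-free programs we may thus treat an execution as a set of events, leaving its initial state implicit.

\begin{lemma}[Commutation]\label{lem:commute}
Suppose the program is safe and race-free. Two transitions with disjoint inputs that are enabled at the same reachable state do not conflict. Hence each remains enabled after the other.
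\end{lemma}
\begin{proof}
Suppose that $e$ writes a cell $c$ accessed by $f$. If $f$ allocated $c$, then $e$ would allocate it too, and their inputs would meet. So $c$ is in the footprint of $f$.

Fire $e$. By safety, the actor of $f$ has an action $a'$ matching the new memory. By (I2), we may assume that the location it allocates, if any, is unallocated both before and after $e$. The resulting step is concurrent with $e$, so they do not conflict. Hence $a'$ also matches the old memory. By (I1) it has the same footprint as $f$. It therefore accesses $c$, a contradiction.
\end{proof}

\section{Separated states and proofs}\label{sec:logic}

\subsection{Logical states}
A \emph{permission model} is a set with a partial, commutative and associative product, and an element $\top$ such that $\top\cdot p$ is never defined \cite{BCOP}. The standard example is $(0,1]$ under addition \cite{Boy}. We also fix a partial commutative monoid $G$ of \emph{ghost states}.

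A \emph{logical state} is a pair $\sigma=(h,g)$ with $g\in G$. Its \emph{physical part} $h$ maps finitely many cells to a value and a permission, and we say that $\sigma$ \emph{holds} these cells. The product $\sigma*\sigma'$ multiplies the ghost states and takes the union of the physical parts. On a common cell the values must agree, and the permissions are multiplied. We write $\mu^\top$ for the memory $\mu$ with permission $\top$ everywhere.

A logical state \emph{permits} $a=(\rho,\omega,\omega')$ if it contains $\rho$ with some permissions and contains $\omega^\top$. Then $a(\sigma)$ is obtained by replacing $\omega^\top$ with $\omega'^\top$. It is defined provided that $\sigma$ does not hold a location allocated by $a$.

An \emph{assertion} is a set of logical states, and $\mathbf{emp}=\{(\emptyset,1)\}$. The partial operations $*$ and $a$ extend elementwise to assertions. As in \cite{Views,Iris}, we write $(h,g)\rightsquigarrow(h,g')$ if $g'\cdot f$ is defined whenever $g\cdot f$ is. We write $R\upd R'$ if each $\sigma\in R$ has an update $\sigma\rightsquigarrow\sigma'\in R'$. This relation has four properties:
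\begin{equation}\label{eq:upd}
\begin{gathered}
\text{it contains inclusion, is transitive, is closed under unions,}\\
\text{and } R\upd R' \text{ implies } R*F\upd R'*F .
\end{gathered}
\end{equation}

\subsection{Strategies}
A \emph{separated state} above $(M,\mu)$ is a family of logical states $(\sigma_x)_{x\in M}$. We require that every finite subfamily has a product, that only finitely many physical parts are nonempty, and that their product is $\mu$ once permissions are erased.

A \emph{separated transition} is a transition, with action $a$, together with a logical state for each input and each output. The logical state of the actor must permit $a$, and
\[
a\Big(\sprod_{x\text{ input}}\sigma_x\Big)\ \rightsquigarrow\ \sprod_{y\text{ output}}\sigma'_y .
\]

\begin{lemma}\label{lem:sep}
\textup{(a)} If a separated state contains the inputs of a separated transition, then the transition is enabled, and replacing inputs by outputs gives a separated state above its target.

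\textup{(b)} Two consecutive separated transitions that are concurrent do not conflict. They can be fired in the other order, with the same result.
\end{lemma}
\begin{proof}
(a) A permitted action matches the memory. The actor holds the cells of $\omega$ with permission $\top$, so no other agent holds them. No agent holds a location that is about to be allocated. Hence the physical parts remain compatible and describe the new memory. The ghost parts remain compatible by the definition of $\rightsquigarrow$.

(b) Both sets of inputs are present at the start, with their logical states. A cell held with $\top$ by one actor is outside the footprint of the other. Allocated locations are distinct inputs, and lie outside both footprints. So there is no conflict, and (a) applies in either order.
\end{proof}

Let $\Sep$ be the graph of separated states above reachable states. Its edges are the separated transitions, and its tiles are the swaps described in (b). It has an evident morphism to $\CS$.

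\begin{definition}
A \emph{strategy} is a morphism of asynchronous graphs $X\to\Sep$, for some permission model and some $G$, such that $X\to\CS$ is a 1-fibration and $X\to\CL$ is a 2-fibration. For each $\mu\in P$ it must have a chosen \emph{initial node} above $s_\mu$, at which the thread has physical part $\mu^\top$.
\end{definition}

\subsection{The proof system}
A context $\Gamma$ maps finitely many lock names to assertions. Figure~\ref{fig:rules} gives the rules for compound commands. The context is $\Gamma$ wherever it is not shown.

\begin{figure}[ht]
\small
\begin{gather*}
\frac{}{\tr R\kskip R}\,\textsc{Skip}\qquad
\frac{\tr RC{R'}\quad\tr{R'}{C'}{R''}}{\tr R{C;C'}{R''}}\,\textsc{Seq}\qquad
\frac{\tr RC{R'}}{\tr{R*F}C{R'*F}}\,\textsc{Frame}\\[1.5ex]
\frac{\tr{R_0}{C_0}{R_0'}\quad\tr{R_1}{C_1}{R_1'}}{\tr{R_0*R_1}{C_0\parallel C_1}{R_0'*R_1'}}\,\textsc{Par}\qquad
\frac{\Gamma[r\mapsto J]\vdash\tr RC{R'}}{\tr{R*J}{\res rC}{R'*J}}\,\textsc{Res}\\[1.5ex]
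\frac{\tr{R*\Gamma(r)}C{R'*\Gamma(r)}}{\tr R{\with rC}{R'}}\,\textsc{With}\qquad
\frac{\tr{R_i}C{R_i'}\ \text{ for all } i}{\tr{\bigcup_iR_i}C{\bigcup_iR_i'}}\,\textsc{Disj}\\[1.5ex]
\frac{R\upd R_1\quad\tr{R_1}C{R_1'}\quad R_1'\upd R'}{\tr RC{R'}}\,\textsc{Conseq}
\end{gather*}
\caption{The rules. The family in \textsc{Disj} may be empty or infinite.}\label{fig:rules}
\end{figure}

A proof chooses an \emph{allocator invariant} $A_\ell$ for each location. The usual logic takes $A_\ell=\mathbf{emp}$. Put $A_a^-=A_\ell$ if $a$ allocates $\ell$, and $A_a^+=A_\ell$ if $a$ disposes of $\ell$. In all other cases these assertions are $\mathbf{emp}$.

Instructions are handled by Hoare's rule for recursion \cite{Hoa}. A proof chooses a set $\Theta$ of axioms of the form $\Gamma\vdash\tr Rm{R'}$, and $\vdash$ denotes derivability from $\Theta$ by a well-founded tree. The set $\Theta$ must be \emph{justified}, meaning that for each of its axioms and each $\sigma\in R$:
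\begin{itemize}
\item[($\star$)] $\sigma$ permits some action of $m$, and for each action $a$ of $m$ that it permits, there is an assertion $R_a$ with
\[
a(\{\sigma\}*A_a^-)\upd R_a*A_a^+\qquad\text{and}\qquad\Gamma\vdash\tr{R_a}{m/a}{R'}.
\]
\end{itemize}
An ordinary CSL derivation fits this format. One puts in $\Theta$ its axioms and the conclusions of its rules for conditionals and loops. Our \textsc{With} keeps $r$ in the context of the premise, which only makes the rule more general.

\begin{definition}\label{def:provable}
The triple $\tr PCQ$ is \emph{provable} if, for some permission model, some $G$, some allocator invariants and some justified $\Theta$, there is a derivation of $\emptyset\vdash\tr{R_{in}}C{R_{out}}$ with two properties.
\begin{itemize}
\item[(i)] For each $\mu\in P$ there is a separated state above $s_\mu$ in which the thread has physical part $\mu^\top$ and satisfies $R_{in}$, and each location $\ell$ satisfies $A_\ell$.
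\item[(ii)] Take any separated state above a terminal state, reachable or not. If the thread satisfies $R_{out}$ and each location $\ell$ satisfies $A_\ell$, then the memory is in $Q$.
\end{itemize}
\end{definition}

These two clauses introduce and erase the auxiliary state. If $G$ is trivial and $A_\ell=\mathbf{emp}$, they hold for $R_{in}=P^\top$ and $R_{out}=Q^\top$.

\section{From proofs to strategies}\label{sec:sound}

\subsection{Inverting a derivation}
Fix a justified $\Theta$. We define an assertion $\mathrm{ready}(\Gamma,D,R')$ by cases on the command $D$. It contains $\sigma$ under the following conditions, where new symbols are existentially quantified.
\begin{itemize}
\item For $\kskip$: $\{\sigma\}\upd R'$.
\item For $m$: condition ($\star$) holds.
\item For $D_0;D_1$: $\Gamma\vdash\tr\sigma{D_0}R$ and $\Gamma\vdash\tr R{D_1}{R'}$.
\item For $D_0\parallel D_1$: $\sigma=\sigma_0*\sigma_1$, with $\Gamma\vdash\tr{\sigma_i}{D_i}{R_i}$ and $R_0*R_1\upd R'$.
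\item For $\res r{D_0}$: $\sigma=\sigma_0*\sigma_1$, with $\sigma_1\in J$, $\Gamma[r\mapsto J]\vdash\tr{\sigma_0}{D_0}R$ and $R*J\upd R'$.
\item For $\with r{D_0}$: $J=\Gamma(r)$ is defined, $\Gamma\vdash\tr{\{\sigma\}*J}{D_0}{R*J}$ and $R\upd R'$.
\end{itemize}

\begin{lemma}\label{lem:invert}
If $\Gamma\vdash\tr RD{R'}$, then $R\upd\mathrm{ready}(\Gamma,D,R')$.
\end{lemma}
\begin{proof}
We argue by induction on the derivation. For an axiom, and for the five rules that follow the syntax, $R$ is included in $\mathrm{ready}(\Gamma,D,R')$: it suffices to narrow the preconditions of the premises by \textsc{Conseq}.

If $R_1'\upd R'$, each clause for $R_1'$ implies the same clause for $R'$. Together with \eqref{eq:upd}, this settles \textsc{Conseq} and \textsc{Disj}.

For \textsc{Frame} it is enough to show that
\[
\mathrm{ready}(\Gamma,D,R')*F\ \subseteq\ \mathrm{ready}(\Gamma,D,R'*F).
\]
Consider $\sigma*\varphi$ with $\varphi\in F$. In the clause for $D$, multiply $\sigma$ and $\sigma_0$ by $\varphi$, multiply the witness $R$, $R_0$ or $R_a$ by $F$, and apply \textsc{Frame}. Only ($\star$) needs comment. As $\sigma$ permits some action of $m$, (I1) shows that $\sigma$ and $\sigma*\varphi$ permit the same actions of $m$. For each of them, $a(\{\sigma*\varphi\}*A_a^-)\subseteq a(\{\sigma\}*A_a^-)*F$.
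\end{proof}

\subsection{The strategy of a proof}

\begin{proposition}\label{prop:sound}
In Theorem~\ref{thm:main}, \textup{(1)} implies \textup{(2)}.
\end{proposition}
\begin{proof}
We define \emph{annotated} stacks, each with a context and a precondition. The empty stack has context $\emptyset$ and precondition $R_{out}$. An annotated stack with context $\Gamma$ and precondition $R'$ may be extended as follows:
\[
\begin{array}{llll}
\text{new item}&\text{requirement}&\text{precondition}&\text{context}\\\hline
(D,R)&\Gamma\vdash\tr RD{R'}&R&\Gamma\\
(\join_i,R_0,R_1)&R_0*R_1\upd R'&R_i&\Gamma\\
(\fin(r),J,R)&R*J\upd R'&R&\Gamma[r\mapsto J]\\
(\rel(r),R)&R\upd R'&R*\Gamma(r)&\Gamma
\end{array}
\]
A logical state is \emph{good} for a thread with top item $(D,R)$ if it lies in $\mathrm{ready}(\Gamma,D,R')$. It is good for any other thread if it lies in its precondition. It is good for a lock $\langle(\fin(r),J,R)\cdot\kappa\rangle$ if it lies in $J$, and for a location $\ell$ if it lies in $A_\ell$. By Lemma~\ref{lem:invert}, every element of the precondition of a thread has a good update.

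The initial nodes of $X$ are the separated states given by Definition~\ref{def:provable}(i), with the thread annotated by $R_{in}$ and updated to be good. The edges are the separated transitions between annotated agents whose inputs and outputs are all good. In such an edge the stack $\kappa$ of the schema keeps its annotation, and the two markers created by a fork carry the same pair $(R_0,R_1)$. The nodes of $X$ are those reachable from the initial nodes.

Being an edge depends only on the inputs and outputs. Hence the swaps of Lemma~\ref{lem:sep}(b) stay in $X$. We take them as tiles, and $X\to\CL$ is then a 2-fibration.

No node of $X$ lies above a faulty state. Indeed, a good state for $m\cdot\kappa$ permits an action of $m$. A good state for $(\with rD)\cdot\kappa$ exists only if $r$ is in the context, that is, only if $\kappa|r$ is defined.

Now consider a transition enabled below a node of $X$. The properties in the proof of Lemma~\ref{lem:shape} hold for annotated stacks, by the same induction. So the inputs carry the same annotations on their common suffixes. We must annotate the outputs so that the product of the inputs, after the action, updates into the product of their preconditions and invariants. A further update then makes all outputs good.

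If the top item is a marker, the requirement in the table is exactly what is needed. If it is a command, the clause defining $\mathrm{ready}$ provides the new items:
\[
\begin{array}{ll}
\kskip&\text{none}\\
m&(m/a,R_a)\\
D_0;D_1&(D_0,\{\sigma\})\cdot(D_1,R)\\
D_0\parallel D_1&(D_i,\{\sigma_i\})\cdot(\join_i,R_0,R_1)\quad\text{for } i=0,1\\
\res r{D_0}&(D_0,\{\sigma_0\})\cdot(\fin(r),J,R),\quad\text{the lock receiving }\sigma_1\\
\with r{D_0}&(D_0,\{\sigma\}*J)\cdot(\rel(r),R).
\end{array}
\]
In the case of $m$, the enabled action $a$ is permitted by $\sigma$, by (I1). It is defined on the product of the inputs, because no agent holds an unallocated location. Thus $X\to\CS$ is a 1-fibration.

Finally, a terminating execution lifts to $X$. Its last node satisfies the hypothesis of Definition~\ref{def:provable}(ii), so its memory is in $Q$.
\end{proof}

\begin{remark}[Open judgments]\label{rem:open}
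For a judgment with context $\Gamma$, give $\varepsilon$ that context. For each $r\in\dom\Gamma$ add a lock with invariant $\Gamma(r)$, to be used when $\kappa|r$ is undefined. Add also an agent for the environment, with an arbitrary logical state. It may perform any action that this state permits, acquire these locks, and release those it has acquired, as long as locks and locations stay good. The proof above inspects only the inputs of the transition being lifted, and Lemma~\ref{lem:sep} holds for the new transitions. So every step of the program and every tile lifts, which is the form of the statement in \cite{MS20}.
\end{remark}

\section{From strategies to proofs}\label{sec:complete}

\subsection{Custodies}

\begin{definition}
A \emph{custody} assigns to each condition $b$ a set $H(b)$ of cells, which $b$ is said to hold, with the following properties.
\begin{itemize}
\item[(H1)] The initial thread of $s_\mu$ holds exactly $\dom\mu$. The initial locations hold nothing.
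\item[(H2)] The outputs of an event together hold the same cells as its inputs, plus the location it allocates, minus the location it disposes of.
\item[(H3)] The actor of an event holds its footprint.
\item[(H4)] If an execution ends with an event that writes $c$, then in the cut preceding this event no condition other than the actor holds $c$.
\end{itemize}
\end{definition}

A strategy may give a condition different cells in different plays. We simply take the union over all plays. The two fibration properties together show that no clash results.

\begin{proposition}\label{prop:custody}
In Theorem~\ref{thm:main}, \textup{(2)} implies \textup{(3)}.
\end{proposition}
\begin{proof}
A \emph{lift} of an execution is a path of $X$ above it that starts at the initial node. By the 1-fibration property, every execution has a lift, and every lift extends along any continuation. No edge of $X$ lies above an error edge, so the program is safe. It is race-free by Lemma~\ref{lem:sep}(b). The triple is therefore valid.

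A lift attaches a logical state to each condition occurring in the execution. Let $H(b)$ be the set of cells held by $b$ in at least one lift of at least one execution. We claim:
\begin{itemize}
\item[($\dagger$)] If $c\in H(b)$ and $b$ is in the cut of an execution $E$, then some reordering of $E$ has a lift in which $b$ holds $c$.
\end{itemize}
Take a lift witnessing $c\in H(b)$. By Lemma~\ref{lem:reorder}, a sequence of tiles moves the events of $\past b$ to the front of its execution. By the 2-fibration property, these tiles lift to $X$. Their images in $\Sep$ only swap separated transitions, so the logical state attached to $b$ does not change. Truncating gives a lift of $\past b$ in which $b$ holds $c$. Now reorder $E$ to begin with this enumeration of $\past b$, and extend the lift. This proves ($\dagger$).

Properties (H1) and (H3) hold in every lift. In every lift, moreover, the outputs of an event hold the cells prescribed by (H2). The only part of (H2) left to check is that a cell $c\in H(b)$, for an input $b$ of an event $e$, passes to an output unless $e$ disposes of it. Apply ($\dagger$) to an execution that $e$ continues, and extend the lift along $e$.

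For (H4), suppose that $e$ continues $E$ and writes $c$. Suppose also that $c\in H(b)$, where $b$ is in the cut of $E$ and is not the actor. Apply ($\dagger$) and extend along $e$. Just before $e$, either $c$ is unallocated or the actor holds it with permission $\top$. In both cases $b$ cannot hold $c$, a contradiction.
\end{proof}

\subsection{Dyadic shares}
From now until the end of this section we assume (3), and we use the dyadic rationals of $(0,1]$ as permissions.

\begin{lemma}\label{lem:shares}
Each condition $b$ can be given a physical part $h_b$ such that:
\begin{itemize}
\item[(a)] for each execution, with cut $K$ and final memory $\mu$, the product of the $h_b$ for $b\in K$ is $\mu^\top$;
\item[(b)] for each event with action $a$, the physical part of the actor permits $a$, and $a$ maps the product over the inputs to the product over the outputs.
\end{itemize}
\end{lemma}
\begin{proof}
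We define shares $p_b(c)\geq0$ by induction on the causal order. An initial condition has share $1$ of the cells it holds, and $0$ of the others. At an event, add up the shares of $c$ over the inputs. Replace the total by $1$ if the event allocates $c$, and by $0$ if it disposes of $c$. Divide the result equally among the outputs that hold $c$.

By (H2), nothing is lost in the division, and $p_b(c)>0$ exactly when $c\in H(b)$. The shares are dyadic, since an event has at most two outputs. By induction on executions, the shares of $c$ in a cut sum to $1$ if $c$ is in the memory and to $0$ otherwise. The case of a disposal uses (H4).

For $c\in H(b)$, let $h_b(c)$ consist of the value of $c$ after $\past b$ and the share $p_b(c)$. An execution whose cut contains $b$ can be reordered to begin with $\past b$. The later events do not consume $b$, so by (H4) none of them writes $c$. This proves (a).

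By (H3) and (a), the actor of an event holds its footprint with the right values. By (H4), it has share $1$ of each cell of $\omega$. The equation in (b) holds for shares by construction, and for values by (a).
\end{proof}

\subsection{Proof outlines}
An \emph{outline} assigns an assertion $[x]$ to every agent $x$, with two properties.
\begin{itemize}
\item[(O1)] Take a transition with action $a$, and a logical state $\sigma_x\in[x]$ for each input, such that the state of the actor permits $a$. Then
\[
a\Big(\sprod_{x\text{ input}}\{\sigma_x\}\Big)\ \upd\ \sprod_{y\text{ output}}[y].
\]
\item[(O2)] Every element of $[m\cdot\kappa]$ permits an action of $m$. The assertion $[(\with rD)\cdot\kappa]$ is empty when $\kappa|r$ is undefined.
\end{itemize}

\begin{lemma}\label{lem:outline}
Given an outline, put $A_\ell=[\ell]$, and put $\Gamma_\kappa(r)=[\langle\kappa|r\rangle]$ when $\kappa|r$ is defined. There is a justified $\Theta$ such that, for all $D$ and $\kappa$,
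\[
\Gamma_\kappa\vdash\tr{[D\cdot\kappa]}D{[\kappa]}.
\]
\end{lemma}
\begin{proof}
Let $\Theta$ consist of these judgments for instructions $D$. We derive the others by induction on $D$. Each update below follows from (O1) and is used through \textsc{Conseq}.

For $\kskip$ we have $[\kskip\cdot\kappa]\upd[\kappa]$. For $D=D_0;D_1$ we have $[D\cdot\kappa]\upd[D_0\cdot D_1\cdot\kappa]$, and \textsc{Seq} applies with intermediate assertion $[D_1\cdot\kappa]$. For $D=D_0\parallel D_1$, apply \textsc{Par} between
\begin{gather*}
[D\cdot\kappa]\upd[D_0\cdot\join_0\cdot\kappa]*[D_1\cdot\join_1\cdot\kappa]\quad\text{and}\quad
[\join_0\cdot\kappa]*[\join_1\cdot\kappa]\upd[\kappa].
\end{gather*}
For $D=\res r{D_0}$, put $k=\fin(r)\cdot\kappa$ and $J=[\langle k\rangle]$, so that $\Gamma_k=\Gamma_\kappa[r\mapsto J]$. Apply \textsc{Res} between
\[
[D\cdot\kappa]\upd[D_0\cdot k]*J\quad\text{and}\quad[k]*J\upd[\kappa].
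\]
For $D=\with r{D_0}$ with $J=\Gamma_\kappa(r)$ defined, apply \textsc{With} after
\[
[D\cdot\kappa]*J\upd[D_0\cdot\rel(r)\cdot\kappa]\quad\text{and}\quad[\rel(r)\cdot\kappa]\upd[\kappa]*J.
\]
If $\Gamma_\kappa(r)$ is undefined, the precondition is empty, and we use \textsc{Disj} with the empty family.

Finally, (O1) and (O2) give ($\star$) with $R_a=[(m/a)\cdot\kappa]$. So $\Theta$ is justified.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Propositions \ref{prop:sound} and \ref{prop:custody}, it remains to prove that (3) implies (1).

Let $G$ consist of the empty set and the finite subsets of cuts. The product is disjoint union, defined when the result is in $G$. Put
\[
[x]=\{\,(h_b,\{b\}) : b\text{ is a condition naming the agent }x\,\}.
\]

We check (O1). Let $B$ be the set of conditions chosen for the inputs of a transition $\tau$. If $B$ lies in no cut, the left-hand side is empty. Otherwise, take any execution whose cut contains $B$. The physical part of the actor permits the action and agrees with the final memory, by Lemma~\ref{lem:shares}(a). So $\tau$ is enabled there.

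Firing $\tau$ gives the event $(B,\tau)$. Its set $B'$ of outputs does not depend on the execution chosen, and the rest of the cut is unchanged. Hence $B'\cdot F$ is defined in $G$ whenever $B\cdot F$ is. With Lemma~\ref{lem:shares}(b), this gives (O1).

We check (O2). By safety and (I2), every condition naming $m\cdot\kappa$ is the actor of some event, so Lemma~\ref{lem:shares}(b) applies. The second half of (O2) follows from safety.

Lemma~\ref{lem:outline} now gives $\emptyset\vdash\tr{[C]}C{[\varepsilon]}$. The initial cuts witness Definition~\ref{def:provable}(i).

For (ii), take a separated state as in that clause, with memory $\mu'$. Let $b$ be the condition of its thread, and $b_\ell$ those of its locations. An execution whose cut contains $b$ ends in a terminal state, by Lemma~\ref{lem:shape}. Each of its events has a thread among its outputs, and following such outputs leads to $b$. So the execution is $\past b$.

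Thus $b$ lies in just one cut $K$, whose memory $\mu$ is in $Q$. Each $b_\ell$ shares a cut with $b$, and so lies in $K$. It follows that $\mu'\subseteq\mu$, and that every location unallocated in $\mu'$ is unallocated in $\mu$. The two memories therefore have the same unallocated locations. Hence $b$ and the $b_\ell$ make up all of $K$, and $\mu'=\mu\in Q$. \qed

\section{Architectures}\label{sec:arch}

An \emph{architecture} is a finite bipartite graph on threads $t_1,\dots,t_n$, with $n\geq1$, and locks $r_1,\dots,r_k$. A \emph{program on it} has the form
\[
\res{r_1}{\cdots\ \res{r_k}{(C_1\parallel\dots\parallel C_n)}}.
\]
Each $C_i$, and hereditarily each continuation of its instructions, is subject to two restrictions. It contains no $\parallel$, no $\mathtt{resource}$, and no action that allocates or disposes. It uses only the locks adjacent to $t_i$. Loops, procedure calls, nondeterminism and nested critical sections are allowed.

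Theorem~\ref{thm:arch} follows from Theorem~\ref{thm:main} and the two propositions below.

\subsection{Cycles}

\begin{proposition}
An architecture with a cycle carries a safe and race-free program that has no strategy.
\end{proposition}
\begin{proof}
Number the cycle $t_1,r_1,t_2,r_2,\dots,t_p,r_p$, where $p\geq2$. Threads outside the cycle run $\kskip$. The others are as follows, where $1<j<p$:
\begin{align*}
C_1={}&x:=1;\ (\with{r_1}{f_1:=1});\ (\with{r_p}{f_p:=1})\\
C_j={}&(\with{r_{j-1}}{u_j:=f_{j-1}});\ (\with{r_j}{f_j:=u_j})\\
C_p={}&(\with{r_p}{u_p:=f_p});\\
&\ifthen{u_p=1}{x:=2}\\
&\kelse\big((\with{r_{p-1}}{u_p:=f_{p-1}});\ \ifthen{u_p=1}{x:=2}\big).
\end{align*}
Initially all these variables are $0$. The program is safe. Each $u_j$ is used by one thread, and each $f_j$ is used only under the lock $r_j$. The step $f_1:=1$ always lies between the two writes to $x$. So the program is race-free.

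Suppose it has a strategy. Perform all declarations and forks, then run $t_1$ until it has released $r_1$. Lift this execution, and call its last node $\xi$. At the step $x:=1$, the thread $t_1$ held $x$ with permission $\top$. Only $t_1$ and $r_1$ have taken part in a step since then. So no other agent holds $x$ at $\xi$.

From $\xi$, running $t_2,\dots,t_p$ in turn leads to $x:=2$ while $t_1$ stands still. This continuation lifts, so $t_1$ does not hold $x$ at $\xi$.

From $\xi$, finishing $t_1$ and then running $t_p$ leads to $x:=2$ without touching $r_1$. This continuation lifts too, so $r_1$ does not hold $x$ at $\xi$.

Thus no agent holds $x$ at $\xi$, although $x$ is in the memory. This is a contradiction.
\end{proof}

The triple for this program with the trivial postcondition is therefore valid and unprovable. The argument uses only the 1-fibration property. It is unaffected by inserting assignments to auxiliary variables.

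\subsection{Forests}
On a forest, a condition can be allowed to hold every cell that (H4) does not forbid.

\begin{proposition}
A safe and race-free program on a forest has a custody.
\end{proposition}
\begin{proof}
Properties (H1)--(H4) concern one initial memory and one cell at a time. Fix $\mu\in P$ and $c\in\dom\mu$. Add edges to turn the forest into a tree $T$, and call its vertices \emph{sites}. For adjacent sites $u,v$, let $T(u,v)$ be the component of $v$ once the edge between them is removed.

The declarations and forks are the \emph{opening} events. The joins and the steps on $\fin$ markers are the \emph{closing} events. All other events are \emph{main}. Every execution can be extended to contain the set $E_0$ of all opening events, and no main event lies above a closing one.

Until Step 4 we consider only executions that contain $E_0$ and no closing event, and we include $E_0$ in every $\past z$. Each thread or lock condition then sits at a site. A main event \emph{involves} either one thread, or a thread and an adjacent lock. We use two facts.
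\begin{itemize}
\item[(A)] If two continuations of an execution involve disjoint sets of sites, then each can be run after the other, and no step of one conflicts with a step of the other. This follows from Lemma~\ref{lem:commute} by induction on their lengths. Conversely, two successive continuations on disjoint sets of sites can be exchanged, by Lemma~\ref{lem:reorder}.
\item[(B)] An event shares a site with any event that consumes one of its outputs. Hence a chain of such events that avoids $u$ stays in a single $T(u,v)$. A chain with no event involving both ends of an edge stays on one side of that edge.
\end{itemize}

\emph{Step 1: clean conditions.}
A \emph{threat} is a continuation that writes $c$. A condition $b$ at $u$ is \emph{threatened from} a neighbour $v$ if $\past b$ has a threat involving only sites of $T(u,v)$. It is \emph{clean} if it is threatened from no neighbour. We let the clean conditions hold $c$.

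We claim that $b$ is clean if and only if no execution with $b$ in its cut can be continued by a write to $c$ whose actor is not $b$. A threat from a neighbour gives such an execution. Conversely, let $w$ be such a write. The events of $\past w\setminus\past b$ can be run after $\past b$, and $b$ stays present meanwhile. So they do not involve $u$. Each is joined to $w$ by a chain within this set, and by (B) they all lie in one $T(u,v)$. This proves the claim, and with it (H4) for clean conditions.

\emph{Step 2: neighbours do not threaten each other.}
Let $b$ and $d$ lie in a common cut, at adjacent sites $u$ and $v$. Suppose that $b$ is threatened from $v$ and $d$ is threatened from $u$.

In any execution, the main events involving a given site are totally ordered by causality. They lie below the condition at that site, if there is one. For a lock this holds because each release is performed by the thread that made the preceding acquisition.

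Let $F=\past f$, where $f$ is the last main event of $\past b\cup\past d$ involving both $u$ and $v$. If there is none, let $F=E_0$. Then $F\subseteq\past b\cap\past d$. By (B), the events of $\past b\setminus F$ lie in $T(v,u)$. By (A), the threat to $b$, which lies in $T(u,v)$, can be run directly from $F$. Symmetrically, the threat to $d$ lies in $T(v,u)$ and can be run from $F$. These two continuations of $F$ involve disjoint sites and both write $c$. This contradicts (A).

\emph{Step 3: main events.}
Let $e$ be a main event involving the set $U$ of sites. Call $e$ \emph{exposed} if $\past e\setminus\{e\}$ has a threat that avoids $U$. By (A), it is equivalent to ask this of $\past e$. If $e$ is exposed, then by Step 1 none of its inputs or outputs is clean.

Suppose that $e$ is not exposed. Let $B$ be either its set of inputs or its set of outputs, and let $E$ be $\past e\setminus\{e\}$ or $\past e$ accordingly. We show that some member of $B$ is clean. Assume not. Take any $b\in B$, at a site $u$, and a neighbour $u'$ from which it is threatened.

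First, $u'\in U$. Otherwise the threat avoids $U$. If $E=\past b$, then $e$ is exposed. If not, $e$ is an acquisition and $B=\{b,d\}$ is its set of inputs, with $d$ at a site $v\neq u'$. The events of $E\setminus\past b$ lie below $d$ and do not involve $u$, so by (B) they lie in $T(u,v)$. By (A) the threat can be run after $E$, and again $e$ is exposed.

So $U=\{u,u'\}$. If $B=\{b\}$, then $b$ is a thread inside a critical section on the lock $u'$, and $E=\past b$. The threat cannot involve this lock while $b$ stands still. It therefore avoids $U$, and $e$ is exposed. Hence $B$ has two members, each threatened from the site of the other. This contradicts Step 2.

We have shown that $e$ has a clean input if and only if it is not exposed, and that the same holds for outputs. This is (H2). If $e$ accesses $c$, then by (A) it is not exposed, and its only input is clean. This is (H3).

\emph{Step 4: opening and closing events.}
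The cut of $E_0$ has one condition at each site. Suppose none is clean. Then each site selects an edge from which it is threatened. A tree has fewer edges than vertices, so some edge is selected by both its ends, contrary to Step 2. So this cut has a clean condition.

Let the input of an opening event hold $c$ when one of its outputs does. Let the output of a closing event hold $c$ when one of its inputs does. Let locations hold nothing. Then (H2) holds for these events, and (H1) follows from the previous paragraph.

It remains to check (H4) for the new holders. Suppose one of them is in a cut that precedes a write to $c$. Add the missing opening events and delete the closing ones. The write is still enabled, and the cut now contains a clean condition other than its actor. This contradicts Step 1.
\end{proof}

\begin{remark}
The restrictions on nested forks and on allocation are both needed. The following programs are safe and race-free on a memory containing their variables. The first has one lock and the second has none:
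\begin{gather*}
\res r{\big(x:=0;\ ((\with r{x:=1})\parallel(\with r{x:=2}))\big)},\\[1ex]
\begin{aligned}
&(y:=\mathtt{malloc}(0);\ \ifthen{y=\ell}{x:=1})\\
{}\parallel{}&(z:=\mathtt{malloc}(0);\ \ifthen{z=\ell}{x:=2}).
\end{aligned}
\end{gather*}
Here $\ell$ is a fixed location, initially unallocated. In a strategy for either program, one of the two threads would hold $x$ just after the fork. The other thread can write $x$ while the first stands still. So neither program has a strategy.
\end{remark}

\section{Two ways to close the gap}\label{sec:gap}

\subsection{Ownership in hindsight}
We prove Theorem~\ref{thm:gap}(a). If every execution lifts to $\Sep$, the program is race-free by Lemma~\ref{lem:sep}(b).

Conversely, fix an execution $E$ of a race-free program. We first make an observation. Suppose that $e$ precedes $f$ in $E$, and that they conflict on a cell of the footprint of $f$. Then $e$ is causally below the actor of $f$.

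To see this, stop $E$ at $f$. If $f$ allocates, use (I2) to make it allocate a location not used so far. This changes neither the actor nor the conflict. Now every event strictly below $f$ is below its actor. If $e$ were not below $f$, we could list $\past e\cup\past f$ with $e$ and $f$ last, and obtain a race.

A \emph{lifetime} of a cell $c$ in $E$ starts at the initial thread or at an allocation of $c$. It ends at the next disposal of $c$, or else at the end of $E$. Its \emph{uses} are the events in that period with $c$ in their footprint, and its \emph{updates} are the uses that write $c$.

A \emph{route} is an alternating chain of conditions and events of $E$, each an immediate causal predecessor of the next. It must begin where the lifetime starts, enter every update through its actor, and end at the disposal or in the final cut. By the observation, a route exists. Moreover, each use is entered through its actor by some route, since it conflicts with all other updates and with the allocation.

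Choose $N\geq1$ routes that cover all uses in this way. Give each condition the share $1/N$ of $c$ for each chosen route through it. During the lifetime, the cut of each prefix of $E$ meets each route exactly once. So the shares sum to $1$ and are conserved by each step. The actor of a use has a positive share, and the actor of an update has share $1$. In particular, the value of $c$ is constant while a condition with a share of it is present.

Doing this for all lifetimes of all cells gives a path of separated states above $E$. Its permissions are rational and its ghost monoid is trivial. \qed

\subsection{One shared invariant}
Fix an assertion $I$. In \textsc{Conseq} and in ($\star$), read $R\upd R'$ as $R*I\upd R'*I$. In Definition~\ref{def:provable}, give separated states one more component, indexed by a new agent $\diamond$ and required to satisfy $I$. In clause (i), allow the memory to be divided between the thread and $\diamond$. This defines provability \emph{with a shared invariant}.

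We prove Theorem~\ref{thm:gap}(b). The new relation satisfies \eqref{eq:upd}, so Lemmas \ref{lem:invert} and \ref{lem:outline} hold for it.

\emph{Soundness.} In the proof of Proposition~\ref{prop:sound}, make $\diamond$ an additional input and output of every separated transition, and call it good when it satisfies $I$. The same proof lifts every execution, excludes faults, and establishes $Q$. If two consecutive steps are concurrent in $\CL$, the logical states of both actors are present before the first step. The argument of Lemma~\ref{lem:sep}(b) then excludes a conflict.

\emph{Completeness.} Let the triple be valid, and let $s=(M,\mu)$ be reachable. Consider a thread $x=m\cdot\kappa$ of $M$ whose address has length $d$. By safety and (I1), its matching actions determine $\rho$ and $\omega$. Let $h_s(x)$ consist of $\omega$ with share $1$ and $\rho$ with share $2^{-d-1}$. For the other agents of $M$, let $h_s(x)$ be empty.

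By (I2) and Lemma~\ref{lem:commute}, the $\omega$ of one thread avoids the footprints of the others. The numbers $2^{-d-1}$, taken over all threads, sum to $1/2$. So there is a unique $h_s(\diamond)$ that completes the product of the $h_s(x)$ to $\mu^\top$. Put
\[
K_s=\{(x,h_s(x)):x\in M\}\cup\{(\diamond,s)\}.
\]
Let $G$ consist of the empty set and the finite subsets of the sets $K_s$, under disjoint union. Let $[x]$ consist of the pairs $(h,\{(x,h)\})$ with $(x,h)$ in some $K_s$. Let $I$ consist of the pairs $(h_s(\diamond),\{(\diamond,s)\})$.

Property (O2) holds by construction and safety. For (O1), note that an element of $I$ determines $s$, and that every ghost state compatible with it is a subset of $K_s$. So the transition is enabled at $s$. Let $s'$ be its target.

By (I2) and Lemma~\ref{lem:commute}, the transition writes no cell in the footprint of another thread. Hence $h_{s'}(x)=h_s(x)$ for each agent $x$ that it does not consume. Replacing the entries of the inputs and of $\diamond$ by those of the outputs and of $\diamond$ in $K_{s'}$ is therefore a ghost update. The physical parts agree as well, since on each side they complete the same untouched parts to the whole memory. This is (O1).

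Lemma~\ref{lem:outline} gives a derivation, and the sets $K_{s_\mu}$ witness clause (i). In clause (ii), the state $s$ recorded by $\diamond$ is reachable and contains $\varepsilon$. So it is terminal, $\diamond$ holds its whole memory, and this memory is in $Q$. \qed

\section{Related works}\label{sec:related}

CSL is due to O'Hearn \cite{OH}. Brookes \cite{Bro} proved it sound using traces, and Vafeiadis \cite{Vaf} using an operational semantics. Separated states and the two fibration properties come from Melli\`es and Stefanesco \cite{MS17,MS18,MS20}. Our machine is close to the Petri net semantics of Hayman and Winskel \cite{HW}, where actions are also given by fragments of memory and ownership is recorded in the net. They also observe that threads can interact through allocation and disposal, which is the reason for our allocator invariants. Stored procedures were treated in sequential separation logic by Reus and Schwinghammer \cite{RS}. Ghost monoids and their updates are taken from Views and Iris \cite{Views,Iris}.

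Recording histories in auxiliary state to obtain completeness goes back to Owicki \cite{Owi}, in a setting without ownership transfer. The closest recent result is that of Hostert, Zhang, Liu, Gregersen, Jung and Tassarotti \cite{Hos}, who prove completeness for several logics built on Iris, including a higher-order concurrent one. Those logics have invariants that any thread may open. Theorem~\ref{thm:gap}(b) uses such an invariant to track the global state, and we claim no novelty for that method. Passing ownership through a shared place is also the idea of escrows \cite{GPS}. Theorem~\ref{thm:arch} shows that ghost state and lock invariants cannot replace these devices. We know of no earlier exact description of what is provable without them.

The difference between lifting single executions and having a strategy is the one that prophecy variables address \cite{AL}. See \cite{ZGT} for a recent completeness proof that uses them. Executions annotated with permission transfers also appear in the concurrent permission machine \cite{CPM}. Finally, acyclicity is known to help in the distributed control of asynchronous automata \cite{GGMW}. Theorem~\ref{thm:arch} is analogous, although its statement and proof do not depend on that theory.

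\section{Conclusion}\label{sec:conclusion}

For closed programs, the two fibrations of the asynchronous soundness theorem, together with the postcondition, characterize provability. They are strictly stronger than safety and race freedom, and on a fixed architecture the difference appears exactly when there is a cycle.

Two questions remain open. The first is a converse for open judgments with prescribed lock invariants. Our construction redistributes permissions and need not respect such invariants. The second is an extension to first-class locks with impredicative invariants, which would bring the result closer to Iris.

\end{document}
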